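\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}

\title{On the Arc-Transitivity of Orbital Digraphs of Primitive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giudici and Xia asked whether there is an upper bound on $s$ for finite vertex-primitive $s$-arc-transitive digraphs other than directed cycles. We prove that there is. Along the way we obtain two bounds which do not need primitivity. One is in terms of a single Sylow subgroup of the vertex stabiliser, and the other is in terms of the degree of a linear representation of the stabiliser.
\end{abstract}

\section{Introduction}

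Let $G$ be a transitive permutation group on a finite set $\Omega$, and let $\Delta$ be an orbit of $G$ on $\Omega\times\Omega$ which differs from its reverse $\{(v,u) \mid (u,v)\in\Delta\}$. Writing $u\to v$ for $(u,v)\in\Delta$ defines an \textit{orbital digraph} $\Gamma$ of $G$. Every vertex has the same number $d$ of out-neighbours and of in-neighbours, called the \textit{valency}. An \textit{$s$-arc} is a sequence $v_0\to v_1\to\dots\to v_s$, and $\Gamma$ is \textit{$(G,s)$-arc-transitive} if $G$ is transitive on the $s$-arcs. When $G$ is primitive, $\Gamma$ is connected, so $d=1$ only if $\Gamma$ is a directed cycle.

Weiss \cite{weiss} proved that a finite undirected graph of valency at least $3$ is at most $7$-arc-transitive. For digraphs, Praeger \cite{praeger} constructed $s$-arc-transitive examples for every $s$ and every valency. Vertex-primitive examples are much harder to find. The first with $s=2$, other than cycles, are due to Giudici, Li and Xia \cite{glx17}, and none is known with $s=3$. Giudici and Xia \cite{gx} asked the following.

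\begin{question*}
Is there an upper bound on $s$ for finite vertex-primitive $s$-arc-transitive digraphs which are not directed cycles?
\end{question*}

They reduced the question to almost simple groups, and it has since been studied one family at a time. The bound $s\leq 2$ has been proved for linear groups \cite{glx19}, alternating groups \cite{pwy,six}, Suzuki and Ree groups \cite{cgp}, symplectic groups \cite{cgpsp}, and the remaining exceptional groups other than $E_7(q)$ and $E_8(q)$ \cite{yc}. When the socle is of Lie type and is itself primitive, the work of Gill and Liebeck \cite{gl} on irredundant bases gives a bound depending on the rank. As far as we know, no bound independent of the rank was available for unitary or orthogonal groups.

Our main result answers the question.

\begin{theorem*}[\ref{main}]
There is an absolute constant $C$ such that $s\leq C$ whenever $G$ is a finite primitive group and $\Gamma$ is a $(G,s)$-arc-transitive orbital digraph which is not a directed cycle.
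\end{theorem*}

\textbf{Remark} The proof uses the classification of finite simple groups. We do not compute $C$, and we do not settle the conjecture that $C=2$ will do.

The next two results hold for every connected $(G,s)$-arc-transitive digraph of valency $d\geq2$.

\begin{theorem*}[\ref{sylow}]
Let $\ell$ be a prime dividing $d$. If a Sylow $\ell$-subgroup of $G_v$ has an abelian subgroup of rank $r$ and index $\ell^b$, then $s\leq r+(r+1)b$.
\end{theorem*}

\begin{theorem*}[\ref{linear}]
If $G_v$ embeds in $GL_n(k)$, where $k$ has characteristic $p>0$, and $O_p(G_v)=1$, then $s$ is bounded in terms of $n$.
\end{theorem*}

Our method has a parallel in Rekv\'enyi's lower bounds for diameters of orbital graphs \cite{rek}. She chooses a subadditive cost, bounds the cost of one step, and divides. In \cite[Prop.~4.2]{rek} the cost is the codimension of an eigenspace, and in \cite[Thm 3.1]{rek} it is a sum of lengths over the coordinates of a power of a simple group.

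Our argument runs in the opposite direction. The cost of a walk is the exponent of a prime in the index of its stabiliser in $G_v$. It is always subadditive, and it is additive along $s$-arcs when $G$ is transitive on them. So $s$ is at most the total available divided by the cost of one step, and we have to show that one step is expensive. In Theorem \ref{sylow} we do this by counting codimensions in an elementary abelian group. In Proposition \ref{wreath} we do it by summing over coordinates. The elementary facts about stabilisers of arcs in Lemmas \ref{socle} and \ref{basic}, and the use of factorisations with isomorphic factors, go back to \cite{gx,glx19}.

\section{Preliminary Results}

For a prime $\ell$, write $\nu_\ell(x)$ for the exponent of $\ell$ in the integer $x$, and put $\nu_\ell(Y)=\nu_\ell(|Y|)$ for a group $Y$. Let $Y^\infty$ be the last term of the derived series of $Y$. We often use the fact that $|Y:K\cap Y|$ divides $|H:K|$ when $K\leq H$ and $Y$ is subnormal in $H$.

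We first record what we need from earlier work on the question.

\begin{theorem}\label{known}
\begin{enumerate}
\item \cite[Cor.~1.6]{gx} If the Question has a positive answer for almost simple primitive groups, then it has a positive answer in general.
\item \cite{pwy,six} If $G$ is an alternating or symmetric group acting primitively, and $\Gamma$ is $(G,s)$-arc-transitive of valency at least $2$, then $s\leq2$.
\end{enumerate}
\end{theorem}

Next come three results on finite groups.

\begin{theorem}\label{quoted}
\begin{enumerate}
\item \cite[Thm 0.2]{lp} Let $Y\leq GL_n(k)$ be finite, where $k$ has characteristic $p>0$ and $O_p(Y)=1$. Then $Y$ has normal subgroups $Y_2\leq Y_1$ such that $|Y:Y_1|$ is at most a constant $J(n)$, $Y_1/Y_2$ is a direct product of simple groups of Lie type in characteristic $p$, and $Y_2$ is an abelian $p'$-group.
\item \cite[Thm 1]{gur} Only finitely many simple groups of Lie type have a proper subgroup whose index is a power of the defining characteristic. All of them have order divisible by $6$.
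\item \cite[Cor.~5]{lps} Let $L$ be simple of Lie type, and let $M<L$ have order divisible by every prime dividing $|L|$. Apart from finitely many $L$, the group $M$ has a normal subgroup $M_0$ such that $(L,M_0)$ is one of
\begin{gather*}
(PSp_{2m}(q),\Omega^-_{2m}(q))\ (q\text{ even}),\qquad (P\Omega_{2m+1}(q),\Omega^-_{2m}(q))\ (q\text{ odd}),\\
(P\Omega^+_{2m}(q),\Omega_{2m-1}(q)),\qquad (PSp_4(q),PSp_2(q^2)),
\end{gather*}
where $m$ is even.
\end{enumerate}
\end{theorem}

The following lemma will show that losing any part of a group of Lie type is expensive.

\begin{lemma}\label{index}
There is an absolute constant $c_1\geq1$ such that, for every simple group $L$ of Lie type and every $M<L$, some prime $\ell$ dividing $|L|$ satisfies $\nu_\ell(L)\leq c_1\nu_\ell(|L:M|)$.
\end{lemma}
\begin{proof}
We may ignore finitely many $L$. A prime dividing $|L|$ but not $|M|$ will do, so assume that $(L,M)$ is as in Theorem \ref{quoted}(3).

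If $L\cong PSp_4(q)$, then $q^2/(2,q)$ divides $|L:M|$, and we take $\ell$ to be the characteristic. Otherwise $m\geq4$ and the odd part of $q^m-1$ divides $|L:M|$. Take $\ell$ to be a primitive prime divisor of $q^m-1$, which exists unless $(q,m)=(2,6)$. Then $\nu_\ell(L)=2\nu_\ell(q^m-1)$.
\end{proof}

\begin{lemma}\label{orders}
There is an absolute constant $c_2$ such that the following hold for every simple group $L$ of Lie type and every prime $\ell$ dividing $|L|$.
\begin{enumerate}
\item $\nu_\ell(Aut(L))\leq c_2\nu_\ell(L)$.
\item If $L$ is a composition factor of a classical group whose natural module has dimension $m$ over $\mathbb F_Q$, then $\nu_\ell(GL_m(Q))\leq c_2\nu_\ell(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ have rank $r$ over the field of order $q=p^f$. All implied constants below are absolute. If $\ell=p$ then $\nu_\ell(L)\gg fr^2$, and both parts follow.

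Suppose $\ell\neq p$. Let $e$ be the order of $q$ modulo $\ell$, or modulo $4$ if $\ell=2$, and put $\alpha=\nu_\ell(q^e-1)$. Then $\nu_\ell(q^i-1)=\alpha+\nu_\ell(i/e)$ if $e$ divides $i$. Otherwise $\nu_\ell(q^i-1)$ is $0$ for odd $\ell$ and $1$ for $\ell=2$. Hence the order formulae give
$$\nu_\ell(L)\gg\alpha\max(1,r/e)\qquad\text{and}\qquad\nu_\ell(GL_m(Q))\ll\alpha\max(1,r/e).$$
This proves part 2. Writing $q$ as an $\ell^{\nu_\ell(f)}$-th power shows that $\nu_\ell(f)\leq\alpha$. The order of the group of outer diagonal automorphisms divides $4(q^2-1)$. So $\nu_\ell(Out(L))\ll\alpha$, and part 1 follows.
\end{proof}

We end with two lemmas on alternating groups. Using the prime number theorem, fix $t_0\geq12$ such that the interval $(t/2,t-3]$ contains five primes whenever $t>t_0$.

\begin{lemma}\label{alt}
Let $t>t_0$, let $A_t\leq Y\leq S_t$, and suppose $Y=AB$ for subgroups $A$ and $B$.
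\begin{enumerate}
\item One of $A$ and $B$ is transitive.
\item If $A$ and $B$ have the same non-abelian composition factors, then both contain $A_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $A$ and $B$ fix proper non-empty subsets $I$ and $J$, then $|I^y\cap J|$ is the same for all $y\in AB$. This is false for $A_t$.

2. A transitive group of degree $z$ containing an $\ell$-cycle, where $\ell$ is prime and $z/2<\ell\leq z-3$, is primitive. It therefore contains $A_z$, by Jordan's theorem \cite[Thm 3.3E]{dm}.

We may assume that three of the five primes divide $|A|$. Then $A$ contains an $\ell$-cycle and an $\ell'$-cycle with $t/2<\ell\leq\ell'-3$. Their supports lie in one orbit, of length $z$ say, and $A_z$ is a composition factor of $A$. It is therefore a composition factor of $B$, so $B$ also contains an $\ell$-cycle. Whichever of $A$ and $B$ is transitive now contains $A_t$, and hence so does the other.
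\end{proof}

\begin{lemma}\label{module}
If $t>t_0$, $\ell$ is prime and $|A_t|$ divides $|GL_a(\ell)|$, then $\ell^a\geq2^{t/6}$.
\end{lemma}
\begin{proof}
For odd $\ell$ we have $t/2\leq\nu_2(A_t)\leq a\nu_2(\ell^2-1)+\nu_2(a!)\leq3a\log_2\ell$. For $\ell=2$ we have $t/6\leq\nu_3(A_t)\leq\nu_3(GL_a(2))\leq a$.
\end{proof}

\section{Stabilisers of arcs}

Throughout this section $\Gamma$ is a finite connected digraph of valency $d\geq2$. The finite group $X$ acts on $\Gamma$, not necessarily faithfully, and is transitive on vertices and on $s$-arcs, where $s\geq1$. It follows that $X$ is transitive on $j$-arcs for all $j\leq s$, and that $\Gamma$ is strongly connected.

\begin{lemma}\label{socle}
A vertex-transitive normal subgroup $M$ of $X$ is transitive on $(s-1)$-arcs.
\end{lemma}
\begin{proof}
Suppose that $M$ is transitive on $(j-1)$-arcs but not on $j$-arcs, where $j\leq s-1$. Given any two $M$-orbits on $j$-arcs, there is a $(j+1)$-arc whose initial $j$-arc lies in the first and whose final $j$-arc lies in the second. The two orbits can be chosen equal or unequal, and the resulting $(j+1)$-arcs are not equivalent under $X$. This is a contradiction.
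\end{proof}

Fix a vertex $v_0$ and an element $g\in X$ with $v_0\to v_0^g$. Put $v_i=v_0^{g^i}$ for $i\in\mathbb Z$, and define
$$H=X_{v_0},\qquad K_j=X_{v_0,\dots,v_j},\qquad K_j'=K_j^{g^{-1}}=X_{v_{-1},\dots,v_{j-1}}.$$
Thus $K_0=H$, and $K_{j+1}$ and $K'_{j+1}$ are isomorphic subgroups of $K_j$. We are free to replace $g$ by any element of $HgH$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $|H:K_j|=d^j$ for $j\leq s$. In particular, for every prime $\ell$,
\begin{equation}\label{budget}
s\,\nu_\ell(d)\leq\nu_\ell(H).
\end{equation}
\item $K_j=K_{j+1}K'_{j+1}$ for $j\leq s-2$. Also $H=(H\cap H^{g^{-a}})(H\cap H^{g^b})$ whenever $a,b\geq0$ and $a+b\leq s$.
\item $X=\langle K_j,g\rangle$ for $j\leq s-1$. Hence a normal subgroup of $K_j$ which is normalised by $g$ acts trivially on $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $d^j$ $j$-arcs starting at $v_0$, which gives part 1.

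The subgroups $K_{j+1}$ and $K_{j+1}'$ have index $d$ in $K_j$. Their intersection is the stabiliser of a $(j+2)$-arc, so it has index $d^2$. In the same way the stabilisers of $(v_{-a},\dots,v_0)$ and $(v_0,\dots,v_b)$ factorise $H$. This proves part 2.

The orbit of $(v_0,\dots,v_j)$ under $\langle K_j,g\rangle$ contains $(v_1,\dots,v_j,w)$ for every out-neighbour $w$ of $v_j$. It is therefore closed under moving one step forward, and by strong connectivity it contains every $j$-arc. So $\langle K_j,g\rangle=X$. Finally, a normal subgroup of $X$ which fixes one vertex fixes them all.
\end{proof}

Inequality (\ref{budget}) is of little use when a high power of $\ell$ divides $|H|$. The next theorem replaces the order by the rank.

\begin{theorem}\label{sylow}
Let $\ell$ be a prime dividing $d$. If a Sylow $\ell$-subgroup of $H$ has an abelian subgroup of rank $r$ and index $\ell^b$, then $s\leq r+(r+1)b$.
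\end{theorem}
\begin{proof}
Let $\delta$ be the $\ell$-part of $d$.

\underline{\textbf{Claim 1}} We can choose $g$ and a Sylow $\ell$-subgroup $S$ of $H$ so that the groups $S_j=S\cap S^g\cap\dots\cap S^{g^j}$ satisfy $|S:S_j|=\delta^j$ for all $j\leq s$.

\underline{Proof of Claim 1} Let $P$ be a Sylow $\ell$-subgroup of $H\cap H^g$, and choose $S$ containing $P$. For a suitable $h\in H^g$ we have $P\leq S^{gh}$. Replace $g$ by $gh$, which does not change $v_1$. Now $|S:S\cap S^g|\leq\delta$, so
$$|S_j:S_{j+1}|\leq|S^{g^j}:S^{g^j}\cap S^{g^{j+1}}|\leq\delta.$$
Hence $|S:S_j|\leq\delta^j$. Since $S_j\leq K_j$, Lemma \ref{basic}(1) gives the reverse inequality.

Let $A\leq S$ be abelian of rank $r$ and index $\ell^b$. Put $D_j=A\cap A^g\cap\dots\cap A^{g^j}$, and let $D$ be the intersection of all the groups $A^{g^i}$ with $i\in\mathbb Z$.

\underline{\textbf{Claim 2}} $D_r=D$.

\underline{Proof of Claim 2} Both $A$ and $g$ normalise $D$, so we may work in $N_X(D)/D$ and assume $D=1$. Let $V_j=\{x\in D_j\mid x^\ell=1\}$. Then $V_0$ is a vector space of dimension at most $r$ over $\mathbb F_\ell$, and $V_{j+1}=V_j\cap V_j^g$. If $V_{j+1}=V_j$, then $g$ normalises $V_j$, and so $V_j\leq D=1$. Thus the dimension drops at every step until it reaches zero. Hence $V_r=1$, and so $D_r=1$.

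We may assume $s\geq r$. Claim 2 gives $D_r\leq S_s$, and therefore
$$\ell^{s-r}\leq\delta^{s-r}=|S_r:S_s|\leq|S_r:D_r|\leq|S:A|^{r+1}=\ell^{b(r+1)}.\qedhere$$
\end{proof}

We prove the second theorem of the Introduction in a slightly stronger form, so that it applies to field extension subgroups.

\begin{theorem}\label{linear}
Suppose that $H$ has a normal subgroup $Y$, of index $1$ or a prime, which embeds in $GL_n(k)$. Assume that $k$ has characteristic $p>0$ and $O_p(Y)=1$. Then $s$ is bounded in terms of $n$.
\end{theorem}
\begin{proof}
Let $\ell\neq p$ be prime. A Sylow $\ell$-subgroup of $Y$ is monomial over the algebraic closure of $k$, so it has an abelian normal subgroup of rank at most $n$ and index at most $\ell^{n-1}$. By Theorem \ref{sylow}, either $s\leq n+(n+1)n$ or $\ell\nmid d$. So we may assume that $d$ is a power of $p$.

Take $Y_2\leq Y_1$ as in Theorem \ref{quoted}(1). As $|H:K_s|$ is a power of $p$, the group $K_s$ covers every simple factor of $Y_1/Y_2$ other than those in Theorem \ref{quoted}(2). There are at most $2n$ of these exceptional factors. Indeed each has order divisible by a fixed $\ell\in\{2,3\}\setminus\{p\}$, while an elementary abelian section of a Sylow $\ell$-subgroup of $Y$ has rank at most $2n$.

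Let $c$ bound the orders of the exceptional groups. Comparing $p$-parts gives
$$p^s\leq d^s=|H:K_s|\leq p\,J(n)\,c^{2n},$$
and the result follows.
\end{proof}

The last result of this section deals with stabilisers in which one composition factor accounts for a fixed proportion of each relevant prime.

\begin{prop}\label{cover}
Let $L$ be a composition factor of $H$ of Lie type, and suppose that $\nu_\ell(H)\leq a\nu_\ell(L)$ for all primes $\ell$ dividing $|L|$.
\begin{enumerate}
\item If $j\geq1$ and $s>ac_1j$, then $K_j$ and $K_j'$ cover every subnormal section of $H$ isomorphic to $L$.
\item Suppose also that $X$ is faithful, that $L$ has the largest order among the non-abelian composition factors of $H$, and that every composition factor isomorphic to $L$ comes from a component of $H$. Then $s\leq ac_1$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Otherwise $L$ has a proper subgroup of index dividing $d^j$. By Lemma \ref{index} and (\ref{budget}), some prime $\ell$ dividing $|L|$ satisfies
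$$\nu_\ell(L)\leq c_1j\,\nu_\ell(d)\leq\frac{ac_1j}{s}\,\nu_\ell(L),$$
which is impossible.

2. Suppose $s>ac_1$, and let $E$ be the product of the components of $H$ with simple quotient $L$. By part 1, $E$ lies in both $K_1$ and $K_1'$. The group $H/E$ has no section isomorphic to $L$, so the subgroup $E^g$ of $K_1$ has trivial image in it. Hence $E^g=E$, contrary to Lemma \ref{basic}(3).
\end{proof}

\section{Parabolic and wreath product stabilisers}

In this section $G$ is an almost simple primitive group whose socle $T$ is of Lie type, and $\Gamma$ is an orbital digraph of $G$ with valency $d\geq2$. We assume that $T$ is transitive on $s$-arcs.

\subsection{Parabolic subgroups}

Sharper results are known for particular families \cite{glx19,yc}. The following argument applies to all types at once.

\begin{prop}\label{parabolic}
If the vertex stabiliser in $T$ is parabolic, then $s\leq5$.
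\end{prop}
\begin{proof}
Take $X=T$ and suppose $s\geq6$. Let $W$ be the Weyl group of the $BN$-pair, with root system $\Phi$ and set of simple roots $\Pi$, and write $H=P_J$ with $J\subset\Pi$. Since $G$ is primitive, $\Pi\setminus J$ is a single orbit of a group of diagram symmetries. So $|\Pi\setminus J|\leq3$, with $|\Pi\setminus J|=1$ if $T$ is twisted, and $\Phi_J$ has at most three irreducible components. By the Bruhat decomposition we may take $g$ to represent an element $w\in W$.

\underline{\textbf{Claim 1}} For each component $\Theta$ of $\Phi_J$ there is a sign $\epsilon$ such that $\Theta^{w^{\epsilon i}}\subseteq\Phi_J$ for $0\leq i\leq3$.

\underline{Proof of Claim 1} For $x\in W$, the image of $H\cap H^x$ in the Levi quotient of $H$ is a parabolic subgroup whose Levi factor has root system $\Phi_J\cap\Phi_J^x$; see \cite[\S2.8]{carter}. A group with a $BN$-pair is the product of two parabolic subgroups only if each component of its root system lies in the Levi root system of one of them. This follows from the Bruhat decomposition, because an irreducible finite Coxeter group is not the product of two proper parabolic subgroups.

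Now Lemma \ref{basic}(2) shows that, for all $a,b\in\{1,2,3\}$, the component $\Theta$ lies in $\Phi_J^{w^{-a}}$ or in $\Phi_J^{w^b}$. So the first alternative holds for every $a$, or the second holds for every $b$.

\underline{\textbf{Claim 2}} $w$ stabilises $\Phi_J$.

\underline{Proof of Claim 2} Consider the components in decreasing order of size. Let $\Theta$ be a component, and assume that the union of the larger components is $w$-invariant. The four translates of $\Theta$ in Claim 1 are irreducible and do not lie in that union, so each of them is a component. Two of them must coincide. Hence the whole $\langle w\rangle$-orbit of $\Theta$ consists of components, and the claim follows by induction.

Thus $w$ acts on the space $\Phi_J^\perp$, which has dimension at most $3$. If the dimension exceeds $1$, then $W$ is crystallographic and $w$ preserves a lattice in this space. In every case $w^i$ acts trivially on $\Phi_J^\perp$ for some $i$ with $1\leq i\leq6$. Then $w^i\in W_J$, so $v_i=v_0$. By transitivity every $i$-arc is closed, which is impossible because $d\geq2$.
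\end{proof}

\subsection{Wreath products}

Now let $T$ be classical. Let $X$ be the quasisimple group $SL(V)$, $SU(V)$, $Sp(V)$ or $\Omega(V)$ with $X/Z(X)=T$, where $V$ is a vector space over $\mathbb F_Q$. Suppose that $H$ belongs to one of the Aschbacher classes $\mathcal C_2$ and $\mathcal C_7$, and stabilises a decomposition
$$V=V_1\oplus\dots\oplus V_t\qquad\text{or}\qquad V=V_1\otimes\dots\otimes V_t,$$
where $\dim V_i=m$ and $t>t_0$. Let $I$ be the isometry group of $V_1$, which is $GL(V_1)$ in the linear case. Let $N$ be the kernel of the action of $H$ on the $t$ spaces. We use the following facts from \cite[\S\S4.2, 4.7]{kl}.
\begin{itemize}
\item $H/N$ is $A_t$ or $S_t$, and $|H|$ divides $t!\,|GL_m(Q)|^t$.
\item If $I$ is insoluble, then $E=N^\infty$ is a central product of $u$ quasisimple groups, where $u=t$, or $u=2t$ if $I=O_4^+(Q)$. Each is attached to one of the $V_i$, and they all have the same simple quotient $L$, which is a composition factor of $I$.
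\item If $I$ is soluble, then the class is $\mathcal C_2$ and $H\leq I\wr S_t$. Moreover either $m=1$, or $I=O_2^\pm(Q)$, or $|I|$ is bounded by an absolute constant.
\end{itemize}

\begin{prop}\label{wreath}
In this situation $s$ is bounded by an absolute constant.
\end{prop}
\begin{proof}
Suppose that $s$ is larger than a suitable absolute constant. We obtain a contradiction in each of two cases.

\underline{\textbf{Case 1, $I$ is insoluble}}

Put $a=c_2+1$. By Lemma \ref{orders} and (\ref{budget}), every prime $\ell$ dividing $|L|$ satisfies
\begin{equation}\label{wreathbudget}
\nu_\ell(d)\leq\frac{at}{s}\,\nu_\ell(L).
\end{equation}
Write $E/Z(E)=L_1\times\dots\times L_u$. By a \textit{strip} we mean a full diagonal subgroup of the product of some of the $L_i$. The number of factors involved is its \textit{length}.

\underline{\textbf{Claim 1}} $E$ is contained in $K_1$ or in $K_1'$.

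\underline{Proof of Claim 1} Since $H=K_1K_1'$, Lemma \ref{alt}(1) shows that some $K\in\{K_1,K_1'\}$ is transitive on the $t$ spaces. So every orbit of $K$ on the $L_i$ has length at least $t$. Let $M$ be the image of $K\cap E$ in $E/Z(E)$. It is normalised by $K$, and its index divides $d$.

Suppose that some projection of $M$ has index $h>1$ in $L_i$. Then at least $t$ projections have index $h$, so $h^t$ divides $d$. Lemma \ref{index} provides a prime $\ell$ dividing $|L|$ with $\nu_\ell(d)\geq t\nu_\ell(L)/c_1$, contrary to (\ref{wreathbudget}).

Thus $M$ is subdirect. By Scott's lemma \cite{scott} it is a product of strips with disjoint supports, and $K$ permutes these strips. If one has length at least $2$, then at least $t$ coordinates belong to such strips. In that case $|L|^{\lceil t/2\rceil}$ divides $d$, again contrary to (\ref{wreathbudget}). Hence $M=E/Z(E)$, and $E\leq K$ because $E$ is perfect.

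\underline{\textbf{Claim 2}} $E$ is the only subgroup of $H$ isomorphic to $E$.

\underline{Proof of Claim 2} Let $F\leq H$ be isomorphic to $E$, and suppose that exactly $j>0$ of its components lie outside $E$. The kernel of the action of $H$ on $\{L_1,\dots,L_u\}$ is soluble modulo $E$. So the permutation group induced by $F$ has $j$ non-abelian composition factors, and its order is divisible by $4^j$. If it moves $y$ points, then $2j\leq\nu_2(y!)<y$.

The other $u-j$ components of $F$ map to strips in $E/Z(E)$. These strips commute, so their supports are disjoint. A strip of length $1$ is a factor $L_i$ normalised by $F$, so there are at most $u-y$ such strips. Therefore $u-j\leq u-y/2$. This gives $y\leq2j$, a contradiction.

By Claim 1, one of $E^g$ and $E^{g^{-1}}$ lies in $H$. By Claim 2, $g$ normalises $E$. This contradicts Lemma \ref{basic}(3).

\underline{\textbf{Case 2, $I$ is soluble}}

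Here $N$ is soluble, so the images of $K_{j+1}$ and $K_{j+1}'$ in $S_t$ have the same non-abelian composition factors. By Lemmas \ref{basic}(2) and \ref{alt}(2) and induction, $K_j$ and $K_j'$ induce at least $A_t$ for $1\leq j\leq s-1$. In particular $R=K_1\cap N$ and $R'=K_1'\cap N$ are the soluble radicals of $K_1$ and $K_1'$, and so $R=(R')^g$.

\underline{\textbf{Claim 3}} $K_1$ has a cyclic normal subgroup $D\leq R$ with $|R:D|\leq c_3^t$, where $c_3$ is an absolute constant.

\underline{Proof of Claim 3} If $|I|$ is bounded, take $D=1$. Otherwise $I$ has a cyclic normal subgroup $Z$ of index at most $2$ and of order prime to $Q$. Put $D=\langle x^2\mid x\in R\rangle$, which is a subgroup of $Z^t$. The group $R\leq I^t$ is generated by $2t$ elements, so $|R:D|\leq4^t$.

Suppose that $D$ is not cyclic. Then for some prime $\ell$ the group $Y=\{x\in D\mid x^\ell=1\}$ has rank at least $2$. It is a subspace of $B=\{x\in Z^t\mid x^\ell=1\}\cong\mathbb F_\ell^t$, on which $H$ acts monomially. Let $\chi_1,\dots,\chi_t$ be the coordinate functions of $B$, restricted to $Y$. They are all non-zero, since $K_1$ is transitive on the coordinates. Proportionality is a $K_1$-invariant equivalence relation on them, and there is more than one class because $Y$ has rank at least $2$. As $A_t$ is primitive, no two of the $\chi_i$ are proportional.

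Let $k$ be the algebraic closure of $\mathbb F_Q$. The weights of $B$ on $V_i\otimes k$ are given by the $i$-th coordinate function if $m=1$, and by that function and its negative if $m=2$. So distinct weights of $B$ remain distinct on $Y$, and $Y$ has the same weight spaces on $V\otimes k$ as $B$.

The same applies to the subgroup $Y'$ defined from $R'$, and $(Y')^g=Y$. Hence $g$ permutes the weight spaces of $B$, and so does $H$. Thus $X=\langle H,g\rangle$ permutes them. There are at least $2$ and at most $\dim V$ of these spaces. This is impossible, because $X$ is absolutely irreducible and has no proper subgroup of index at most $\dim V$ \cite[Thm 5.2.2]{kl}. So $D$ is cyclic.

Put $P_j=K_j^\infty$ for $1\leq j\leq s-1$. Each $P_j$ induces $A_t$ on the summands. It also centralises $D$, since $Aut(D)$ is abelian.

\underline{\textbf{Claim 4}} $|P_jD:P_{j+1}D|\geq2^{t/6}$ for $1\leq j\leq s-2$.

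\underline{Proof of Claim 4} Both $P_{j+1}$ and $P_{j+1}^{g^{-1}}$ are perfect subgroups of $K_j$, so both lie in $P_j$. If $P_{j+1}=P_j$, then $g$ normalises $P_j$, contrary to Lemma \ref{basic}(3). So $P_{j+1}<P_j$. Taking derived subgroups shows that $P_{j+1}(P_j\cap D)$ is also proper in $P_j$. Let $M$ be a maximal subgroup of $P_j$ containing it.

Now $M$ supplements the soluble normal subgroup $P_j\cap N$. So the primitive group induced by $P_j$ on the cosets of $M$ is affine, of degree $\ell^e$ say. This group is perfect, so it has a non-abelian composition factor, which can only be $A_t$. Hence $|A_t|$ divides $|GL_e(\ell)|$. By Lemma \ref{module},
$$|P_jD:P_{j+1}D|\geq|P_j:M|=\ell^e\geq2^{t/6}.$$

Finally, $P_1D$ and $P_{s-1}D$ both induce $A_t$, and their kernels lie between $D$ and $R$. Claims 3 and 4 now give
$$2^{(s-2)t/6}\leq|P_1D:P_{s-1}D|\leq|R:D|\leq c_3^t.$$
So $s\leq2+6\log_2c_3$, which is the required contradiction.
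\end{proof}

\section{Upper bound on $s$}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that $s\leq C$ whenever $G$ is a finite primitive group and $\Gamma$ is a $(G,s)$-arc-transitive orbital digraph which is not a directed cycle.
\end{theorem}

\begin{proof}
The valency $d$ is at least $2$. By Theorem \ref{known}(1) we may assume that $G$ is almost simple, with socle $T$. Since $2^s\leq|G|$, we may ignore any finite set of socles. By Theorem \ref{known}(2) and the classification of finite simple groups, we may therefore assume that $T$ is of Lie type, in characteristic $p$ say.

By Lemma \ref{socle}, $T$ is transitive on $(s-1)$-arcs. So it suffices to bound $s$ under the assumption that $T$ is transitive on $s$-arcs. Take $X=T$ unless stated otherwise.

If $O_p(H)\neq1$, then $H$ is parabolic by the Borel--Tits theorem \cite[Thm 3.1.3]{gls} and the maximality of $G_{v_0}$. Proposition \ref{parabolic} covers this case, so assume $O_p(H)=1$.

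If the rank of $T$ is bounded, then the adjoint representation embeds $T$ in a general linear group of bounded degree in characteristic $p$, and Theorem \ref{linear} applies. So we may assume that $T$ is classical, and that the dimension $n$ of its natural module exceeds any given absolute constant.

By Aschbacher's theorem \cite{asch}, in the form of \cite[Thm 1.2.1]{kl}, either $H$ is almost simple or it lies in one of the classes $\mathcal C_1,\dots,\mathcal C_8$. The structure of the subgroups in these classes is given in \cite[Ch.~4]{kl}. For large $n$ the members of $\mathcal C_5$ and $\mathcal C_8$ are almost simple. The following cases therefore cover every possibility.

\underline{\textbf{Case 1, $H$ is almost simple}}

Let $L$ be the socle of $H$. If $L$ is sporadic, or $L=A_t$ with $t\leq t_0$, then $2^s\leq|H|$ is bounded. If $L$ is of Lie type, then Lemma \ref{orders}(1) and Proposition \ref{cover}(2) give $s\leq c_1c_2$. Finally let $L=A_t$ with $t>t_0$, and suppose $s\geq2$. Then $K_1$ and $K_1'$ both contain $L$, by Lemma \ref{alt}(2). So $g$ normalises $L$, contrary to Lemma \ref{basic}(3).

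\underline{\textbf{Case 2, classes $\mathcal C_2$ and $\mathcal C_7$ with more than $t_0$ spaces}}

This is Proposition \ref{wreath}.

\underline{\textbf{Case 3, class $\mathcal C_3$ with dimension at most $6$ over the extension field}}

Take $X$ to be the quasisimple matrix group. The elements of $H$ which are linear over the extension field form a normal subgroup $Y$ of index $1$ or a prime. This subgroup embeds in $GL_6(\overline{\mathbb F}_p)$ and $O_p(Y)=1$, so Theorem \ref{linear} applies.

\underline{\textbf{Case 4, the other members of $\mathcal C_1$, $\mathcal C_2$, $\mathcal C_3$, $\mathcal C_4$ and $\mathcal C_7$}}

Here $H$ is not parabolic and involves at most $t_0$ classical groups. Let $L$ be a non-abelian composition factor of largest order. As $n$ is large, $L$ comes from one of these classical groups, whose natural module has dimension $m$ over $\mathbb F_Q$ say. Every composition factor isomorphic to $L$ comes from a component.

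All the classical groups involved have natural modules over $\mathbb F_Q$, and their orders divide $2|GL_m(Q)|$. The rest of $|H|$ comes from scalars, a permutation group of degree at most $t_0$, and, in class $\mathcal C_3$, a group of field automorphisms whose order divides $2|Out(L)|$. Hence $|H|$ divides
$$c\,\big(|Out(L)|\,|GL_m(Q)|\big)^c$$
for an absolute integer constant $c$. By Lemma \ref{orders}, the hypotheses of Proposition \ref{cover}(2) hold with an absolute constant $a$. So $s$ is bounded.

\underline{\textbf{Case 5, class $\mathcal C_6$}}

Here $n=r^m$ with $r$ prime, and $H$ has an elementary abelian normal subgroup $R$ of order $r^{2m}$. The quotient $H/R$ has a normal subgroup $S$ of index at most $2$, where $S$ is $Sp_{2m}(r)$ or $\Omega_{2m}^\pm(2)$ acting naturally on $R$. As $n$ is large, $S$ is quasisimple and irreducible on $R$.

By Lemma \ref{orders}, Proposition \ref{cover}(1) applies to $L=S/Z(S)$ with an absolute constant $a$. Suppose $s>4ac_1$. Then for $0\leq j\leq4$ the group $K_jR/R$ contains $S$, and so $K_j\cap R$ is $1$ or $R$. This leaves at most four possible values for $|K_j|$. But $K_0>K_1>K_2>K_3>K_4$, which is a contradiction.

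In every case $s$ is bounded by an absolute constant.
\end{proof}

\end{document}
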